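\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tkz}{t_{\rm KZ}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cH}{{\cal H}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Quantum Quenches in the Large-$N$ $O(N)$ Model:\\ Universal Scaling at Any Rate and Any Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In free field theories, the response to a smooth quench is known to cross over from a fast scaling regime to Kibble-Zurek scaling. We establish such a crossover analytically in an interacting theory: the continuum $O(N)$ model at $N=\infty$ in $2<d<4$ spacetime dimensions, ramped linearly through its critical point. For every rate and coupling, the nonlinear dynamics reduces to a linear Riemann-Hilbert problem with elementary data, which we show is always solvable. The renormalized one-point function is real analytic in the rate. It has a convergent expansion for fast ramps and obeys Kibble-Zurek scaling with Wilson-Fisher exponents for slow ones. The crossover function satisfies the Korteweg-de Vries equation with the dimensionless quench rate as the flow parameter, which determines the corrections to scaling to all orders. The same function is the scaling limit of general smooth monotonic protocols with a linear crossing.
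\end{abstract}

\section{Introduction}

A system driven through a critical point falls out of equilibrium in a universal way. Suppose that a coupling crosses its critical value with slope $v$, in a relativistic theory with correlation length exponent $\nu$. The Kibble-Zurek (KZ) argument \cite{kz,cegs} predicts that for small $v$ an operator of dimension $\Delta$ behaves as
\begin{equation}
\vev{{\cal O}_\Delta(t)}\simeq \tkz^{-\Delta}\,F(t/\tkz)\,,\qquad \tkz\propto v^{-\nu/(1+\nu)}\,.
\label{KZ}
\end{equation}
Rapid quenches instead probe the ultraviolet fixed point, and scale with its exponents \cite{fast}.

Das, Galante and Myers \cite{dgm} followed the passage from fast to slow quenches for free fields. They evaluated exact mode sums numerically for particular mass profiles and found a smooth crossover. For the scalar they also derived $F$ as an integral. They left open whether KZ scaling can be established beyond free fields, how its corrections are organized, and whether $F$ generally joins on to the adiabatic response.

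Here we answer these questions for the $O(N)$ model at $N=\infty$, with quartic coupling $\lambda$, in $2<d<4$ spacetime dimensions. The case of physical interest is $d=3$. This theory flows from the Gaussian fixed point to the Wilson-Fisher fixed point, where $\nu=1/(d-2)$ and the quenched operator has $\Delta=2$. We ramp the renormalized mass parameter as $r(t)=-vt$, starting from the ground state, and define
\begin{equation}
\tkz=\Big(\frac{\pi c_d\lambda}{v}\Big)^{\frac1{d-1}},\qquad
\eta=\frac1{v\,\tkz^3}\propto v^{\frac{4-d}{d-1}},\qquad
c_d=\frac{1}{(4\pi)^{\frac{d-1}2}\,\Gamma(\frac{d+1}2)}\,.
\label{scales}
\end{equation}
The number $\eta$ measures the rate against the interaction scale. By dimensional analysis we may write
\begin{equation}
\Phi(t)\equiv\frac1N\vev{\phi^2}_{ren}=\frac{vt}{\lambda}+\frac{1}{\lambda\,\tkz^2}\,F(s;\eta)\,,\qquad s=t/\tkz\,.
\label{main}
\end{equation}
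The first term is a regular background and the second is the critical response. We determine $F$ for all $s$ and $\eta$ in terms of a linear integral equation, and derive the following properties.
\begin{enumerate}
\item $F$ is real analytic for all real $s$ and all $\eta>0$. Hence no transition separates fast from slow ramps. For $\eta\to\infty$, $\Phi$ has a convergent expansion whose leading term scales as $v^{(d-2)/3}$.
\item $F$ extends smoothly to $\eta=0$. This is eq.~\eqref{KZ} with the interacting exponents.
\item The dependence on the rate is governed by the Korteweg-de Vries (KdV) equation,
\begin{equation}
\partial_\eta F=F\,\partial_sF+\tfrac16\,\partial_s^3F\,.
\label{kdv}
\end{equation}
Every correction to KZ scaling is therefore fixed by the KZ scaling function itself.
\item $F$ approaches the adiabatic response at early times, and behaves as $-d(d-2)/(4s^2)$ at late times. The dissipated energy is an exact power of $v$ at all rates.
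\item Smooth monotonic protocols with a linear crossing, such as $r=-m_0^2\tanh(t/\delta t)$, give the same $F$ when $m_0\delta t\to\infty$ at fixed $\eta>0$.
\end{enumerate}

Section \ref{review} recalls the model and earlier work. Section \ref{sol} constructs the solution, and section \ref{results} derives properties 1--4. Section \ref{general} proves property 5 and the uniqueness of the solution. Section \ref{discuss} discusses the scope of the results. The asymptotic estimates are collected in Appendix \ref{app}.

\section{Review of past results}\label{review}

\subsection{The large-$N$ equations}

The Lagrangian is $\frac12(\partial\phi)^2-\frac12r_0(t)\phi^2-\frac{\lambda}{4N}(\phi^2)^2$. At $N=\infty$, in a homogeneous symmetric state, each component evolves as a free field with a self-consistent mass \cite{mzj,cngs}:
\begin{gather}
\ddot u_k+(k^2+M^2(t))\,u_k=0\,,\qquad u_k\dot u_k^*-\dot u_ku_k^*=i\,,\label{mode}\\
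M^2=r(t)+\lambda\Phi\,,\qquad \Phi=\int_k\Big(|u_k|^2-\frac1{2k}\Big)\,,\qquad \int_k\equiv\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\,.\label{gap}
\end{gather}
For $d<4$ this one subtraction, which shifts $r_0$ to $r$, removes the cutoff. Comparing with eq.~\eqref{main} gives $M^2=F/\tkz^2$. We will use
\begin{equation}
p=\frac{d-1}2\in\Big(\frac12,\frac32\Big)\,,
\end{equation}
so that the density of modes with momentum below $k$ is $c_dk^{2p}$.

In the ground state with $r>0$, one has $M^2=m^2$ and $|u_k|^2=1/2\omega$, where $\omega=\sqrt{k^2+m^2}$. Eq.~\eqref{gap} then becomes
\begin{equation}
m^2+\pi c_d\,a\,\lambda\, m^{2p-1}=r\,,\qquad a=-\frac{\Gamma(p+1)\Gamma(\frac12-p)}{2\pi^{3/2}}>0\,.
\label{static}
\end{equation}
For $r<0$ the ground state is ordered and $m=0$. In both phases $\Phi_{gs}=(m^2-r)/\lambda$. In the terminology of \cite{cegs}, our ramp is a Trans-Critical Protocol (TCP).

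\subsection{Quenches at finite rate}

The analysis of \cite{dgm} was extended to spin models equivalent to free fermions in \cite{ddgms}. Interacting field theories have been treated perturbatively \cite{gss} and by Hamiltonian truncation \cite{hk}. Linear ramps of the large-$N$ model were studied in \cite{ds,mss}, using adiabatic expansions, an approximate ansatz and numerical integration. We know of no earlier exact solution of eqs.~\eqref{mode} and \eqref{gap} for such a ramp with $\lambda\neq0$.

\subsection{Integrability}

For constant $r$, the large-$N$ equations are integrable \cite{gsd}. A finite set of classical oscillators with the same interaction and a linear ramp is also integrable, as a system of coupled Painlev\'e II equations \cite{cd,tscs}. The closest work to ours is that of Sinitsyn \cite{sin}, who used WKB methods to connect $t=-\infty$ with $t=+\infty$ in that system. After averaging over initial phases and taking many modes, he found a final distribution of Bose form in the mode index. Our eq.~\eqref{bose} is its field theory counterpart, and we do not claim that form as new. Connection formulas do not give the response in the critical region, where eq.~\eqref{KZ} applies. Our subject is that response, in the renormalized theory at infinite volume.

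Our methods come from random matrix theory. An integro-differential Painlev\'e II equation appeared in \cite{acq}, and it was related to KdV and to a $2\times2$ Riemann-Hilbert problem in \cite{ccr}. The solutions there are real and decay like Airy functions, whereas we need complex modes with a fixed Wronskian and a subtracted mode sum. The vanishing lemma and steepest descent arguments below follow the pattern of \cite{dz,dkmvz,iko}.

\section{Explicit solution}\label{sol}

Introduce $E=k^2$ and
\begin{equation}
\eps=\frac1v\,,\qquad \gamma=\frac{\pi c_d\lambda}{v}=\tkz^{2p}\,,\qquad x(E)=\begin{cases}\gamma E^p&E\ge0\,,\\0&E<0\,.\end{cases}
\end{equation}
For $r=-vt$, the gap equation \eqref{gap} reads
\begin{equation}
t+\eps M^2=\frac1\pi\int_0^\infty dx(E)\,\Big(|u_k|^2-\frac1{2k}\Big)\,.
\label{gap2}
\end{equation}
We allow any $\eps,\gamma\ge0$, not both zero. The free theory is $\gamma=0$. The case $\eps=0$ is the limit $\lambda\to\infty$ at fixed $v/\lambda$, which is the nonlinear sigma model. We first state a linear problem in the complex $E$ plane, and then verify that it solves eqs.~\eqref{mode} and \eqref{gap2}.

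\subsection{A Riemann-Hilbert problem}

Let $\kappa=\sqrt{-E}$ with ${\rm Re}\,\kappa>0$. Subscripts $\pm$ denote boundary values from above and below the real axis, so $\kappa_\pm=\mp ik$ for $E>0$. Define
\begin{gather}
\theta=\tfrac23\eps\kappa^3+b\kappa^{2p}+t\kappa\,,\qquad b=-\frac{\gamma}{4\cos\pi p}\ge0\,,\\
P=\kappa^{-\sigma_3/2}\,U\,e^{-\theta\sigma_3}\,,\qquad U=\frac1{\sqrt2}\mat{1}{1}{-1}{1},\qquad L_\pm=\mat{1}{0}{\pm i}{1},\\
J=\mat{e^{-x/2}}{ie^{-x/2}}{2i\sinh\frac x2}{e^{-x/2}},\qquad \hat J=L_-^{-1}JL_+=\mat{0}{ie^{-x/2}}{ie^{x/2}}{0}.
\label{J}
\end{gather}
Here $\sigma_3={\rm diag}(1,-1)$. The constant $b$ is chosen so that $\theta_++\theta_-=-x/2$ for $E>0$, which gives $P_+=P_-\hat J$ there. Fix an angle $\vartheta\in(\frac\pi{4p},\frac\pi2)$. We seek a $2\times2$ matrix $\Psi(E)$ such that:
\begin{itemize}
\item[(a)] $\Psi$ is analytic in each half plane, continuous up to the real axis, and $\Psi_+=\Psi_-J$.
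\item[(b)] $\hat\Psi P^{-1}\to I$ as $E\to\infty$. Here $\hat\Psi=\Psi L_\pm$ in the sectors $0<\pm\arg E<\pi-2\vartheta$, and $\hat\Psi=\Psi$ elsewhere.
\end{itemize}
Write $(f,u)$ for the first row of $\Psi$ and $(\hat f,u)$ for that of $\hat\Psi$. The solution of the quench will be
\begin{equation}
u_k(t)=e^{x/4}\,u_+(k^2)\,,\qquad M^2(t)=2\dot q\,,\qquad q=\lim_{E\to\infty}E\,(\hat\Psi P^{-1})_{12}\,.
\label{solution}
\end{equation}
For $\gamma=0$ and $\eps=1$, standard Airy asymptotics show that the problem is solved by
\begin{equation}
f=\sqrt{2\pi}\,{\rm Ai}(t-E)\,,\qquad u=\sqrt{\pi/2}\;({\rm Bi}\pm i\,{\rm Ai})(t-E)\quad\text{for }\pm{\rm Im}\,E>0\,,
\label{airy}
\end{equation}
with $q=-t^2/4$ and second row $(\partial_t+q)(f,u)$.

\subsection{Solvability at any rate}\label{exist}

Set $Y=\hat\Psi P^{-1}$ for $|E|>1$ and $Y=\Psi$ for $|E|<1$. Then $Y\to I$ at infinity and $Y_+=Y_-V$ on a contour $\Sigma$. This contour consists of the unit circle, its real diameter, and the parts of the three rays $\arg\kappa=0,\pm\vartheta$ outside the circle. On the diameter $V=J$. On the circle, oriented counterclockwise, $V=PL_\pm^{-1}$ in the two sectors and $V=P$ elsewhere. On the rays, oriented from left to right, $V=PJP^{-1}$ for $\arg\kappa=0$ and $V=PL_-P^{-1}$ otherwise.

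By the choice of $\vartheta$, both $\cos3\vartheta$ and $\cos2p\vartheta$ are negative. Also $2p>1$, so $t\kappa$ is subleading in $\theta$. Hence on all three rays
\begin{equation}
V-I=O\big(e^{-c|\kappa|^{2p}}\big)\quad\text{if }\gamma>0\,,\qquad V-I=O\big(e^{-c|\kappa|^{3}}\big)\quad\text{if }\eps>0\,.
\label{decay}
\end{equation}
Here and below $c$ and $C$ are positive constants. The problem is equivalent to the linear integral equation
\begin{equation}
Y(E)=I+\frac1{2\pi i}\int_\Sigma\frac{Y_-(E')\,(V(E')-I)}{E'-E}\,dE'\,.
\label{inteq}
\end{equation}

We use a standard theorem \cite{zhou,dkmvz}. Suppose that $\det V=1$, that $V-I$ and its derivative are square integrable on each arc, and that the ordered product of jumps around each junction is $I$. Then eq.~\eqref{inteq} is Fredholm of index zero, and its solutions are H\"older continuous up to $\Sigma$. The junction condition holds here by construction, and $x'(E)$ is square integrable at the origin because $p>\frac12$. It remains to exclude nonzero solutions of the homogeneous problem, in which $Y=O(1/E)$.

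Let $\gamma>0$, and let $(f,u)$ be either row of the matrix $\Psi$ built from such a solution. Since ${\rm Re}\,\theta$ is bounded above in the two sectors, $fe^{\theta}$ and $ue^{-\theta}$ are $O(|E|^{-3/4})$ in all directions. The function $f(E)u(E^*)^*+u(E)f(E^*)^*$ is therefore analytic in the upper half plane and $O(|E|^{-3/2})$, so its integral along the real axis vanishes. Inserting the jump \eqref{J} and taking the imaginary part gives
\begin{equation}
\int_{-\infty}^\infty dE\,\Big(e^{-x/2}|f_-|^2+2\sinh\tfrac x2\,|u_-|^2\Big)=0\,.
\end{equation}
So $f_-$ and $u_-$ vanish for $E>0$. By analyticity $f$ and $u$ vanish in the lower half plane, and by the jump condition they vanish everywhere. For $\gamma=0$, the same conclusion follows by dividing by the solution \eqref{airy} and using Liouville's theorem.

Thus \emph{eq.~\eqref{inteq} is uniquely solvable for all real $t$ and all allowed $\eps,\gamma$.} Liouville's theorem gives $\det\Psi=1$. Since $J^*=J^{-1}$, uniqueness gives $\Psi(E^*)^*=\Psi(E)$, so $q$ is real and $u_-=u_+^*$. Finally, eqs.~\eqref{decay} and \eqref{inteq} give an expansion
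\begin{equation}
Y=I+\frac1E\mat{w}{q}{*}{-w}+O(E^{-2})\,,
\label{Yexp}
\end{equation}
which may be differentiated in $E$ and in the parameters.

\subsection{The mode equation}

The jump $J$ does not depend on $t$, so $A=\dot\Psi\Psi^{-1}$ is entire in $E$. Eq.~\eqref{Yexp} then fixes it:
\begin{equation}
A_0\equiv\dot PP^{-1}=\mat{0}{1}{-E}{0},\qquad A=\mat{-q}{1}{2w-E}{q}.
\end{equation}
At order $1/E$, the $12$ entry of $\dot Y=AY-YA_0$ gives $\dot q=-q^2-2w$. Each column of $\Psi$ has the form $(\psi,\dot\psi+q\psi)$, and the second row of $\dot\Psi=A\Psi$ becomes
\begin{equation}
\ddot\psi+(E+2\dot q)\,\psi=0\,.
\end{equation}
Moreover, $\det\Psi=1$ says that $f\dot u-\dot fu=1$. Together with $u_+=e^{-x/2}(u_-+if_-)$, this gives $u_+\dot u_--\dot u_+u_-=ie^{-x/2}$. So eq.~\eqref{solution} satisfies both parts of eq.~\eqref{mode}.

\subsection{The gap equation}

For $|E|>1$ we have $\hat f=(2\kappa)^{-1/2}e^{-\theta}(Y_{11}-\kappa Y_{12})$ and $u=(2\kappa)^{-1/2}e^{\theta}(Y_{11}+\kappa Y_{12})$. Hence
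\begin{equation}
\hat fu=\frac1{2\kappa}\Big(1+\frac{M^2}{2\kappa^2}+O(\kappa^{-4})\Big)\,,\qquad \log\frac u{\hat f}=2\theta-\frac{2q}\kappa+O(\kappa^{-3})\,.
\label{large}
\end{equation}
For $E>0$, the jump $\hat J$ gives $\hat f_\pm u_\pm=\pm i|u_k|^2$. In particular $|u_k|^2-1/2k=O(k^{-3})$, so the integral in eq.~\eqref{gap2} converges.

Now consider
\begin{equation}
B=f\,\partial_Eu-u\,\partial_Ef=\hat fu\;\partial_E\log(u/\hat f)\,.
\end{equation}
It has no jump for $E<0$, where $J$ is constant. For $E>0$, the relations $\hat f_+=ie^{x/2}u_-$ and $u_+=ie^{-x/2}\hat f_-$ give
\begin{equation}
B_+-B_-=x'\hat f_-u_-=-i\,x'\,|u_k|^2\,.
\end{equation}
There is no pole at the origin. Indeed, $\Psi$ is H\"older continuous there and continues analytically across each half axis, so Cauchy's estimate gives $\partial_E\Psi=o(1/|E|)$. At infinity, eq.~\eqref{large} yields
\begin{equation}
B+\eps+pb\,\kappa^{2p-3}=\frac{t+\eps M^2}{2E}+O(\kappa^{2p-5})\,,
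\label{Binf}
\end{equation}
and the error is $o(1/E)$ because $p<\frac32$. The jump of $pb\,\kappa^{2p-3}$ across $E>0$ is $-2ipb\cos(\pi p)\,k^{2p-3}=ix'/2k$, which supplies exactly the counterterm. Cauchy's formula therefore gives
\begin{equation}
B+\eps+pb\,\kappa^{2p-3}=\frac1{2\pi}\int_0^\infty\frac{dx(E')}{E-E'}\Big(|u_{k'}|^2-\frac1{2k'}\Big)\,.
\end{equation}
Letting $E\to-\infty$ and comparing with eq.~\eqref{Binf} proves eq.~\eqref{gap2}.

\section{Results for the linear TCP}\label{results}

\subsection{Adiabaticity and its breakdown}

We must check that this solution starts in the ground state. For $t<0$, let $m(t)$ solve eq.~\eqref{static}. In the present variables this means
\begin{equation}
T(m^2)=-t\,,\qquad T(\mu)\equiv\eps\mu+a\gamma\,\mu^{p-1/2}\,.
\label{T}
\end{equation}
The adiabatic parameter $|\dot m|/m^2$ is of order $1/\Xi$, where $\Xi\equiv m|t|$. Appendix \ref{early} shows that for $\Xi\to\infty$, uniformly in $k$, $\eps$ and $\gamma$,
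\begin{gather}
|u_k|^2=\frac1{2\omega}\Big[1+O\Big(\frac{m^2}{\Xi\,\omega^2}\Big)\Big]\,,\qquad
\partial_t\log|u_k|^2=\frac{|\partial_tm^2|}{2\omega^2}\,\big[1+O(\Xi^{-1})\big]\,,\label{ad1}\\
M^2=m^2\big[1+O(\Xi^{-1})\big]\,,\qquad q=-\frac12\int_t^0m^2\,dt'+O(|t|^{-1})\,.\label{ad2}
\end{gather}
The Wronskian gives $\dot u_k/u_k=(\partial_t|u_k|^2-i)/2|u_k|^2$. So the occupation numbers relative to the instantaneous vacuum are $O(m^4/\Xi^2\omega^4)$, and they vanish as $t\to-\infty$.

The adiabatic regime ends at $\Xi\sim1$. By eq.~\eqref{T}, this happens at $|t|\sim v^{-1/3}$ for $\eta\gg1$, and at $|t|\sim\tkz$ for $\eta\ll1$.

\subsection{The crossover at any rate}\label{cross}

Take any real $t$, with $\eps>0$ and $\gamma\ge0$. The second bound in eq.~\eqref{decay} persists in a complex neighbourhood of $(t,\eps,\gamma)$, because the cubic term dominates $\theta$. The operator in eq.~\eqref{inteq} thus depends analytically on the parameters. It is invertible at the real point by section \ref{exist}, so its inverse is analytic nearby, and so is $M^2$. Hence \emph{the one-point function is real analytic in the time and in the rate, for all $t$ and all $0<v<\infty$.}

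The argument includes $\gamma=0$, where $M^2=-vt$. So $\Phi=(M^2+vt)/\lambda$ is also analytic at $\lambda=0$, and by dimensional analysis
\begin{equation}
\Phi=v^{\frac{d-2}3}\sum_{j\ge0}\big(\lambda\,v^{-\frac{4-d}3}\big)^j\,G_j(v^{1/3}t)\,.
\label{fastseries}
\end{equation}
On any bounded range of $v^{1/3}t$, this series converges for sufficiently fast ramps. Its leading term is the mode sum of eq.~\eqref{airy}. Using $({\rm Ai}^2+{\rm Bi}^2)(z)=\pi^{-3/2}\int_0^\infty dy\,y^{-1/2}e^{zy-y^3/12}$ \cite{dlmf} and doing the Gaussian momentum integral, we find
\begin{equation}
G_0(\tau)=\int_0^\infty\frac{dy}{(4\pi y)^{d/2}}\,\big(e^{\tau y-y^3/12}-1\big)\,.
\label{G0}
\end{equation}

For slow ramps, work in units where $\tkz=1$, so that $\gamma=1$, $\eps=\eta$ and $M^2=F$. The first bound in eq.~\eqref{decay} is uniform in $\eta\ge0$, and each $\eta$ derivative of $V$ costs only a factor $\kappa^3$. The operator is therefore infinitely differentiable in $\eta$ down to $\eta=0$, where it is still invertible. Hence $F$ is smooth for $\eta\ge0$, and at fixed $\lambda$
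\begin{equation}
\lim_{v\to0}\ \tkz^2\,M^2(s\,\tkz)=F_0(s)\equiv F(s;0)\,,
\end{equation}
uniformly for bounded $s$. Since $\tkz\propto v^{-1/(d-1)}$, this is \emph{KZ scaling with $\Delta=2$ and $\nu=1/(d-2)$.}

As in \cite{dgm}, one may sit at a fixed small $r>0$ and lower the rate. A single analytic function of $v$ then passes through the fast, KZ and adiabatic regimes in turn.

\subsection{Scaling functions}

The jump $J$ is also independent of $\eps$ at fixed $\gamma$. So $Z=f\,\partial_\eps u-u\,\partial_\eps f$ is entire in $E$, and eq.~\eqref{large} determines it to be $Z=(M^2-2E)/3$. On the other hand, differentiating the definition of $Z$ three times, and using the mode equation and $f\dot u-\dot fu=1$, gives
\begin{equation}
\partial_t^3Z+4(E+M^2)\,\partial_tZ+2Z\,\partial_tM^2=2\,\partial_\eps M^2\,.
\end{equation}
When we substitute for $Z$, the terms containing $E$ cancel and
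\begin{equation}
\partial_\eps M^2=M^2\,\partial_tM^2+\tfrac16\,\partial_t^3M^2\,.
\label{kdv2}
\end{equation}
Fixing $\gamma$ fixes $\tkz$, so this is eq.~\eqref{kdv}.

There is a simple check. The free solution $M^2=-t/\eps$ satisfies eq.~\eqref{kdv2}. By eq.~\eqref{G0}, the $O(\gamma)$ correction is a superposition of the functions $\eps^{-1}\exp(ty/\eps-y^3/12\eps^2)$, with weights independent of $\eps$. Each of these solves the linearized equation.

Because $F$ is smooth at $\eta=0$, eq.~\eqref{kdv} generates the whole asymptotic expansion $F\sim\sum_j\eta^jF_j(s)$:
\begin{equation}
F_1=F_0F_0'+\tfrac16F_0'''\,,\qquad (j+1)F_{j+1}=\sum_{l=0}^jF_lF_{j-l}'+\tfrac16F_j'''\,.
\end{equation}
The expansion parameter is $\eta=\tkz^{d-4}/(\pi c_d\lambda)$, which reflects the correction-to-scaling exponent $4-d$ of the fixed point. In $d=3$ we have $\tkz=\sqrt{\lambda/4v}$ and $\eta=8\sqrt v/\lambda^{3/2}$. The corrections then come in half-integer powers of the rate but integer powers of $1/\tkz$, which is the pattern suggested in \cite{dgm}.

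Eq.~\eqref{ad2} holds at $\eps=0$ as well, and gives
\begin{equation}
F_0(s)=(|s|/a)^{\frac2{d-2}}\Big[1+O\big(|s|^{-\frac{d-1}{d-2}}\big)\Big]\,,\qquad s\to-\infty\,.
\end{equation}
In $d=3$ the leading term is $\pi^2s^2$. So the KZ function contains the adiabatic response, as was observed numerically for the free scalar in \cite{dgm}.

\subsection{Late times}

Appendix \ref{late} shows that for any $\gamma>0$ and $\eps\ge0$, as $t\to+\infty$,
\begin{equation}
M^2=-\frac{d(d-2)}{4t^2}+O(t^{-3})\,,\qquad q\to q_\infty=\frac1\pi\int_0^\infty dk\,\log(1-e^{-x})\,.
\label{lateM}
\end{equation}
At fixed $kt$, the structure factor takes the coarsening form
\begin{equation}
\frac{|u_k|^2}{t^d}\to\frac\pi\gamma\,\frac{J_p(kt)^2}{(kt)^{2p}}\,,
\label{coarse}
\end{equation}
where $J_p$ is a Bessel function. Since $\int_0^\infty J_p(y)^2\,dy/y=1/2p$, this form integrates to $vt/\lambda$, the full squared order parameter. Scaling of this type, with a $(kt)^{-d}$ tail, was seen numerically in higher dimensions with a cutoff in \cite{mss}.

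At fixed $k>0$, the same appendix gives $f_\pm\simeq(\sinh\frac x2\,/k)^{1/2}\,e^{\pm i(kt+\delta_k)}$ with real $\delta_k$. The jump condition implies $u_+=i(f_--e^{-x/2}f_+)/(2\sinh\frac x2)$. Reading off the negative frequency part of $u_k=e^{x/4}u_+$ gives the number of Goldstone bosons per mode,
\begin{equation}
n_k=\frac1{e^x-1}=\frac1{\exp\big[(k\,\tkz)^{d-1}\big]-1}\,.
\label{bose}
\end{equation}
This agrees with the classical result $1/(e^{4\pi{\cal I}j}-1)$ of \cite{sin}. To compare the two in a volume $\cal V$, the mode index is $j={\cal V}c_dk^{d-1}$ and the rescaled vacuum action is ${\cal I}=\lambda/4v{\cal V}$.

Finally, $M^2=2\dot q$ together with eqs.~\eqref{ad2} and \eqref{lateM} gives the sum rule $\int dt\,(\Phi-\Phi_{gs})=2q_\infty/\lambda$. The energy density per component obeys $\dot{\cal E}=\frac12\dot r\,\Phi$. Expanding the logarithm in $q_\infty$, we obtain the dissipated energy
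\begin{equation}
{\cal E}-{\cal E}_{gs}\ \to\ -\frac{v\,q_\infty}{\lambda}=\frac{c_d}{\tkz^{\,d}}\,\Gamma\Big(\frac d{d-1}\Big)\,\zeta\Big(\frac d{d-1}\Big)\,.
\end{equation}
This equals $\int_kk\,n_k$, which is a further check. In $d=3$ it is $\zeta(\frac32)\,(v/\lambda)^{3/2}/\sqrt\pi$. For this observable, KZ scaling is exact at every rate.

\section{Results for general TCPs}\label{general}

Now take $r(t)=m_0^2\,h(t/\delta t)$. Here $h$ is smooth and nonincreasing, $h(0)=0$, $h'(0)=-1$, and the derivatives of $h$ are integrable at $-\infty$. An example is $h=-\tanh$. We hold $\lambda$ and $v=m_0^2/\delta t$ fixed and finite. We show that \emph{as $\delta t\to\infty$, $M^2$ and $\Phi$ converge to the solution of section \ref{sol}, uniformly on bounded time intervals.}

The system starts in its ground state, meaning that its excess energy density vanishes at $t=-\infty$. As usual in the renormalized theory, we consider solutions whose modes have their WKB expansion at large $k$. The integrals below then converge and can be differentiated in time.

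\subsection{A stability estimate}

We compare the solution $(u_k,M^2)$ with a reference, specified by a protocol $\bar r(t)$ and positive functions $W_k(t)$. The normalized modes $\bar u_k=\sqrt{W}\exp(-i\int dt/2W)$ obey $\ddot{\bar u}_k+\Omega_k^2\bar u_k=0$, with $\Omega_k^2=1/4W^2-\partial_t^2\sqrt W/\sqrt W$. Define
\begin{gather}
\bar M^2=\bar r+\lambda\int_k\Big(W-\frac1{2k}\Big)\,,\qquad e_k=k^2+\bar M^2-\Omega_k^2\,,\qquad D=M^2-\bar M^2\,,\\
\delta W=|u_k|^2-W\,,\qquad K=W\,\delta\dot W-\dot W\,\delta W\,,\qquad {\cal N}=|\bar u_k\dot u_k-\dot{\bar u}_ku_k|^2\,.
\end{gather}
Thus $e_k$ is the error of the reference, and $\cal N$ is the occupation number relative to it. The mode equations give $\dot{\cal N}=-(D+e_k)K$. The Bogoliubov expansion of $u_k$ in $\bar u_k$ and $\bar u_k^*$ gives $|\delta W|,|K|\le2W(\sqrt{\cal N}+2{\cal N})$.

Consider the relative energy
\begin{equation}
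\cH=\int_k\frac{\cal N}{2W}+\frac{D^2}{4\lambda}\,.
\end{equation}
If the reference is a static ground state at the same $r$, this is the excess energy density. Since $D=r-\bar r+\lambda\int_k\delta W$, the terms $D\int_k\delta\dot W$ cancel in its derivative, leaving
\begin{equation}
\dot\cH=-\int_k\frac{\dot W{\cal N}}{2W^2}+\frac D2\int_k\frac{\dot W}W\,\delta W-\int_k\frac{e_kK}{2W}+\frac{D\,(\dot r-\dot{\bar r})}{2\lambda}\,.
\end{equation}
Let $\|y\|=(\int_kWy_k^2)^{1/2}+\sup_kW|y_k|$ and $\beta=\sup_k\max(0,-\dot W/W)$, in units where $v=1$. As long as $\cH\le1$, the Cauchy-Schwarz inequality gives
\begin{equation}
\partial_t\sqrt\cH\le\big(\beta+C\|\dot W\|\big)\sqrt\cH+C\big(\|e\|+|\dot r-\dot{\bar r}|\big)\,.
\label{gron}
\end{equation}

\subsection{The scaling limit}

Fix a large negative time $t_1$. For $t\le t_1$, use the adiabatic reference $\bar r=r$, $W=1/2\omega$, with $m$ given by eq.~\eqref{static}. Then $\beta=0$, because $m$ does not increase. Power counting for $m\ge1$ gives
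\begin{equation}
\|\dot W\|\le C|\partial_tm^2|\,m^{p-\frac72}\,,\qquad \|e\|\le C\Big(|\partial_t^2m^2|+\frac{|\partial_tm^2|^2}{m^2}\Big)m^{p-\frac52}\,.
\label{norms}
\end{equation}
Eq.~\eqref{static} implies $|\partial_tm^2|\le|\dot r|$ and $|\partial_t^2m^2|\le|\ddot r|+|\partial_tm^2|^2/m^2$. Both $|\dot r|$ and $\int_{-\infty}^0|\ddot r|\,dt$ are bounded independently of $\delta t$. Since $p<\frac32$, the integral of $\|\dot W\|$ up to $t_1$ is bounded, and that of $\|e\|$ is at most $C\,m(t_1)^{p-5/2}$. Gronwall's inequality then gives $\cH(t_1)\le C\,m(t_1)^{2p-5}$.

For $t\ge t_1$, take as the reference the exact solution of section \ref{sol}, so that $\bar r=-vt$ and $e_k=0$. Occupation numbers between three normalized modes satisfy
\begin{equation}
{\cal N}_{13}\le2{\cal N}_{12}(1+{\cal N}_{23})+2{\cal N}_{23}(1+{\cal N}_{12})\,.
\end{equation}
As $\delta t\to\infty$, $m$ and $\dot m$ at $t_1$ approach their values for the linear ramp, where $m^2\sim|t_1|$. By eqs.~\eqref{ad1} and \eqref{ad2}, the relative energy of the two references is then $O(m^{2p+1}/\Xi^2+m^4/\Xi^2)=O(1/|t_1|)$. So with the new reference, $\limsup_{\delta t\to\infty}\cH(t_1)\le C/|t_1|$.

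By eq.~\eqref{ad1}, the new reference has $\beta=0$ before some fixed time, and it obeys the first bound in eq.~\eqref{norms} there. On bounded intervals, $\beta$ and $\|\dot W\|$ are finite by eq.~\eqref{large}. The Gronwall factor from $t_1$ to $t$ is therefore bounded independently of $t_1$. Also $\dot r-\dot{\bar r}\to0$ uniformly on $[t_1,t]$. Hence
\begin{equation}
\limsup_{\delta t\to\infty}\cH(t)\le C(t)/|t_1|\,.
\end{equation}
Sending $t_1\to-\infty$ shows that $D\to0$, which proves the claim.

The same estimate with $r=\bar r$ shows that, for finite $\lambda$, eq.~\eqref{solution} is the only solution for the linear ramp whose excess energy density vanishes at $t=-\infty$, up to constant phases of the modes.

\section{Concluding Remarks}\label{discuss}

We have solved a quench across an interacting quantum critical point at every rate. The response passes analytically from Gaussian to Wilson-Fisher scaling, and the KdV equation governs the passage.

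\subsection*{Fast quenches and the order of limits}

In this paper, ``fast'' means fast compared with the interaction scale. The leading term of eq.~\eqref{fastseries} is the KZ law of the Gaussian fixed point. It also matches the fast quench law $\Phi\sim\delta r/\delta t^{\,d-4}$ of \cite{fast} at the edge of its validity, $\delta t\sim v^{-1/3}$ and $\delta r\sim v^{2/3}$. Protocols with $m_0\delta t\lesssim1$ lie outside our solution, although the limit $m_0\delta t\ll1$ is covered by the general arguments of \cite{fast}. For nonlinear protocols, we took $m_0\delta t\to\infty$ before $\eta\to0$. The estimate \eqref{gron} is not uniform in $\lambda$, and we have not shown that these limits commute.

\subsection*{Beyond infinite $N$}

Integrability is special to $N=\infty$. At finite $N$ the Goldstone bosons scatter, and eq.~\eqref{bose} should describe only an intermediate state. The modes \eqref{solution} provide the propagators needed to compute $1/N$ corrections in the critical region.

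\appendix
\section{Early and late time asymptotics}\label{app}

In each limit we divide $\Psi$ by an explicit approximation. We normalize the ratio $R$ to $I$ at infinity by multiplying on the left by a constant lower triangular matrix with unit diagonal, which leaves the first row of $\Psi$ unchanged. We then use the small norm theorem \cite{dz,dkmvz}. If the jump of $R(z)$ is $I+O(\delta)$ in $L^1\cap L^\infty$, on contours with uniformly bounded Cauchy operator, then $R-I=O(\delta/\text{distance to the contour})$.

\subsection{Early times}\label{early}

Move the vertex of the two sectors defining $\hat\Psi$ to $E=-m^2$. The jump is then $\hat J$ on all of $E>-m^2$. Let $\rho=\sqrt{\kappa^2-m^2}$ and
\begin{equation}
g=\int_{m^2}^{\kappa^2}\sqrt{\kappa^2-\mu}\;dT(\mu)=\rho^3\int_0^1dy\,\sqrt{1-y}\;T'(m^2+y\rho^2)\,.
\label{g1}
\end{equation}
A beta integral and the reflection formula give $\int_0^{\kappa^2}\sqrt{\kappa^2-\mu}\,dT=\frac23\eps\kappa^3+b\kappa^{2p}$. With $T(m^2)=-t$, it follows that
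\begin{equation}
g=\theta+\int_0^{m^2}\big(\kappa-\sqrt{\kappa^2-\mu}\big)\,dT=\theta+\frac1{2\kappa}\int_t^0m^2\,dt'+O(\kappa^{-3})\,.
\label{g2}
\end{equation}
So $g_++g_-=-x/2$ for $E>-m^2$, by eq.~\eqref{g1} when $E<0$ and by eq.~\eqref{g2} when $E>0$. The matrix $P_m=\rho^{-\sigma_3/2}Ue^{-g\sigma_3}$ therefore has exactly the jump $\hat J$.

The remaining jumps lie on the rays $\arg\rho=0,\pm\vartheta$. On the first ray $g>0$. On $\arg\rho=\vartheta$, both terms of $\rho^3T'(m^2+y\rho^2)$ have argument in $[2p\vartheta,3\vartheta]\subset(\frac\pi2,\frac{3\pi}2)$, so ${\rm Re}\,g<0$. The third ray is its conjugate. Since $(p-\frac12)\,\Xi\le m^3T'(m^2)\le\Xi$, on all three rays
\begin{equation}
|{\rm Re}\,g|\ge c\,\Xi\,\min\big(|\rho/m|^3,|\rho/m|^{2p}\big)\,.
\end{equation}

Set $z=E/m^2$. In a small fixed disc around $z=-1$, the map $\xi=(3g/2)^{2/3}$ is conformal. There we replace $P_m$ by $(\xi/\rho^2)^{\sigma_3/4}\,\hat\Psi_{\rm Ai}(-\xi)$, where $\hat\Psi_{\rm Ai}$ is the solution \eqref{airy} at $t=0$, with its rays bent to match ours. This matrix has the exact jumps in the disc. On the boundary it equals $\rho^{-\sigma_3/2}U\,[I+O(1/g)]\,e^{-g\sigma_3}$.

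After conjugation by $m^{\sigma_3/2}$, the ratio $R$ has jumps $I+O(1/\Xi)$ on the circle and exponentially small jumps on the rays. Hence $R-I=O\big(\Xi^{-1}(1+|z|)^{-1}\big)$ near the positive axis, with constants depending only on $d$. The same bound holds for $z\partial_zR$, by Cauchy's estimate. It also holds for $t\partial_tR$, since $t\partial_tg=O(g)$ on the contour at fixed $z$.

Outside the disc, the first row of $\hat\Psi$ is $(2\rho)^{-1/2}e^{\mp g}(R_{11}\mp\rho R_{12}/m)$. Therefore
\begin{equation}
|u_k|^2=-i\hat f_+u_+=\frac1{2\omega}\Big(R_{11}^2+\frac{\omega^2}{m^2}R_{12}^2\Big)\,.
\end{equation}
With $1+z=\omega^2/m^2$ and $|\partial_tm^2|\ge m^2/|t|$, this gives eq.~\eqref{ad1}. Comparing the large $E$ behaviour with eqs.~\eqref{large} and \eqref{g2} gives eq.~\eqref{ad2}.

\subsection{Late times}\label{late}

Fix $\gamma>0$ and $\eps\ge0$. With $n=1/(e^x-1)$ and $S=2\sinh\frac x2$, the jump for $E>0$ factorizes as
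\begin{equation}
J=Q\mat{0}{i/S}{iS}{0}Q\,,\qquad Q=\mat{1}{-in}{0}{1}.
\end{equation}
Let $\tilde\Psi=\Psi Q^{\mp1}$ in the upper and lower lenses ${\rm Re}\,\kappa<c\,|{\rm Im}\,\kappa|/\max(1,|{\rm Im}\,\kappa|^3)$, and $\tilde\Psi=\Psi$ elsewhere. For small $c$, the lenses contain no poles of $n$. Define
\begin{equation}
\tilde\theta=\theta-\ell\,,\qquad \ell=\frac\kappa\pi\int_0^\infty dk\,\frac{\log(1-e^{-\gamma k^{2p}})}{k^2+\kappa^2}\,.
\end{equation}
Then $\tilde\theta_++\tilde\theta_-=-\log S$ for $E>0$. Also $\ell\simeq q_\infty/\kappa$ at infinity, and $\ell=\frac12\log(\gamma\kappa^{2p})+O(\kappa)$ at the origin, because $2p>1$. The matrix $X=\tilde\Psi e^{\tilde\theta\sigma_3}$ has a constant jump for $E>0$. Its other jumps are upper triangular, with off-diagonal entry $ie^{-2\tilde\theta}$ for $E<0$ and $-ine^{-2\tilde\theta}$ on the lens boundaries.

We compare with the matrix $\Psi^B$ whose rows are $(f^B,u^B)$ and its time derivative, where
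\begin{equation}
f^B=\sqrt{\gamma t/\pi}\;\kappa^pK_p(\kappa t)\,,\qquad u^B=\sqrt{\pi t/\gamma}\;\kappa^{-p}I_p(\kappa t)\,.
\end{equation}
These have unit Wronskian and solve the mode equation with $M_B^2=-(p^2-\frac14)/t^2$. The function $u^B$ is entire in $E$, and $f^B_+-f^B_-=ix\,u^B$. This jump has the same factorization with $n=1/x$ and $S=x$. Construct $X^B$ in the same way, using the straight lenses ${\rm Re}\,\kappa<c\,|{\rm Im}\,\kappa|$ and the phase $\theta^B=\kappa t-\frac12\log(\gamma\kappa^{2p})$. Then $t^{-\sigma_3/2}X^B$ depends only on $z=Et^2$, and grows at most as $|z|^{1/4}$.

Let $R$ be $\Psi(\Psi^B)^{-1}$ inside any fixed circle in the $z$ plane centred at the origin, and $X(X^B)^{-1}$ outside it, conjugated by $t^{-\sigma_3/2}$ and normalized. Its jumps differ from $I$ as follows.
\begin{itemize}
\item On the real diameter, and on the rest of the negative axis, they are $O(t^{-2p}e^{-c|z|^{1/2}})$. For the diameter, note that $x=O(t^{-2p})$ and that $t^{-\sigma_3/2}\Psi^Bt^{p\sigma_3}$ depends only on $z$.
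\item On the circle, and on the lens boundaries with $|{\rm Im}\,\kappa|\le1$, they are $O(t^{-1}e^{-c|z|^{1/2}})$. This is because $\tilde\theta-\theta^B$ and $nx-1$ are $O(\kappa)$.
\item On the remaining curved boundaries, ${\rm Re}\,\kappa^3$ is bounded. So $ne^{-2\tilde\theta}=O(e^{-\gamma k^{2p}/2-2ct/k^2})$, with $k=|{\rm Im}\,\kappa|$. These jumps, and those on the remaining straight boundaries, are smaller than any power of $1/t$ in both norms.
\end{itemize}
The contour is a fixed circle together with parts of a dilation of a fixed set of Lipschitz curves, so its Cauchy operator is uniformly bounded. The small norm theorem thus applies with $\delta=1/t$.

Expanding the first row at large imaginary $E$ and comparing with eq.~\eqref{large} gives $M^2=M_B^2+O(t^{-3})$ and $q=q_\infty+O(1/t)$. This is eq.~\eqref{lateM}. Inside the circle, $u=u^B+O(t^{p-1/2})$, which gives eq.~\eqref{coarse}. At fixed $k>0$ we have $R-I=O(t^{-3})$, so $f_\pm=(2\kappa_\pm)^{-1/2}e^{-\tilde\theta_\pm}[1+O(1/t)]$ with $|e^{-2\tilde\theta_\pm}|=S$. This is the form used to obtain eq.~\eqref{bose}.

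\end{document}
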